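# How many branches does QED have in non-integer dimensions?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delmastro, Li and Rathore showed that the scaling dimension of $\bar\psi\psi$ in large-$N_f$ gauge theories jumps at $d=3$, and proposed that a new branch appears at every odd $d$. We establish this for QED and for $U(N_c)$ QCD. The jump at $d=2k+1$ starts at order $1/N_f^k$ and has sign $(-1)^{k+1}$. We evaluate the $k=2$ splitting for all $d$ and all gauge groups, and obtain $\Delta(\bar\psi\psi)$ in QED$_5$ through order $1/N_f^2$.

## 1 Introduction and summary

**The goal.** The usual continuation of a fermionic theory in $d$ sets all traces of an odd number of gamma matrices to zero. Following [1], we call this the *stable* prescription. It assigns dimensions $\widehat\Delta_n(d)$ to the flavor singlets
$$B_n=\bar\psi\gamma_{\mu_1\cdots\mu_n}\psi ,$$
and dimensions $\widehat\Delta_n^{\rm adj}(d)$ to their flavor-adjoint partners. We always exclude $B_1$, the null gauge current.

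The main result of [1] concerns the fixed point of QED and QCD at order $1/N_f$. In $d=3$ the true dimension $\Delta(\bar\psi\psi)$ differs from $\widehat\Delta_0$ and agrees with $\widehat\Delta_3$. Its authors expect a similar jump at $d=5$ at order $1/N_f^2$, and infinitely many at higher orders, but they do not compute these. A trace that is allowed by symmetry can still have a vanishing coefficient, and for some gauge groups it does. Our goal is to decide the question at every odd $d$.

**Earlier work.** The singlet dimension in $d=3$ at order $1/N_f$ is due to [2]. The identification of $B_3$ with the three-dimensional singlet, and of $B_0$ with an adjoint, was used in the $\epsilon$ expansion in [3,4]; see also [5]. Gracey computed $\widehat\Delta_0$ in QED at order $1/N_f^2$ [6], and the singlet corrections to $B_3$ and $B_5$ through three loops near $d=4$ [7]. More recently, fermionic conformal blocks have been continued in $d$ [8] and odd traces have been studied in Yukawa theories [9]. We know of no computation of a jump beyond $d=3$.

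**Results.** Let $N=\operatorname{tr}[1]$ count spin and flavor, so that $N=2^{\lfloor d/2\rfloor}N_f$ in integer dimension. The expansion parameter is
$$\bar g=\frac1N\,\frac{2(d-1)\Gamma(d-2)}{(d-2)\,\Gamma(2-\frac d2)\,\Gamma(\frac d2-1)^2\,\Gamma(\frac d2)} .\tag{1.1}$$

We first show that, to all orders and for every $k\ge1$, the jump is a singlet-adjoint splitting:
$$\Big[\Delta(\bar\psi\psi)-\widehat\Delta_0\Big]_{d=2k+1}=\delta_k(2k+1),\qquad \delta_k(d):=\widehat\Delta_{2k+1}(d)-\widehat\Delta^{\rm adj}_{2k+1}(d).\tag{1.2}$$

Our main result is the leading term of $\delta_k$ for every $k$. It is a sum of color factors times convergent positive integrals, given in (3.5). For QED, and for $U(N_c)$ with fundamental quarks, it implies
$$\Big[\Delta(\bar\psi\psi)-\widehat\Delta_0\Big]_{d=2k+1}=(-1)^{k+1}\frac{c_k}{N_f^{\,k}}+O(N_f^{-k-1}),\qquad 0<c_k<\infty .\tag{1.3}$$
In these theories $\widehat\Delta_n$ gives the true dimension at an odd $d\geq3$ if and only if $n=d$. Infinitely many branches are therefore needed.

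For $SU(N_c)$ with fundamental quarks, (1.3) holds at each $k$ for all sufficiently large $N_c$. For a self-conjugate representation, in contrast, there is no jump at $d=5,9,13,\dots$ at any order.

For $k=2$ we do the integral for all $d$:
$$\delta_2(d)=\frac{480(d-6)}{d}\,\Theta(d)\,\mathcal C_2\,\bar g^2+O(N^{-3}),\tag{1.4}$$
$$\Theta(d)=\frac32\Big[\psi'(1)-\psi'\big(\tfrac d2-1\big)\Big]+\frac{(d-3)(d-4)}{(d-2)^2}.$$
Here $\psi'$ is the trigamma function, and $\mathcal C_2$ is a cubic color invariant equal to $1$ in QED. The first term of (1.4) near $d=4$ reproduces the three-loop result of [7]. Combining (1.4) with [6], we find in QED$_5$
$$\Delta(\bar\psi\psi)=4+\frac{1024}{45\pi^2N_f}-\frac{16384\,(8624-675\pi^2)}{30375\,\pi^4N_f^2}+O(N_f^{-3}).\tag{1.5}$$

All statements concern the formal $1/N_f$ series, without a Chern-Simons term. We take as given its standard renormalization and its scale invariance in Landau gauge [10,11]. For $d>4$ the fixed point is non-unitary, and we make no claim about its existence beyond this series.

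Section 2 derives (1.2), section 3 derives (1.3), and section 4 gives the closed forms and checks. Section 5 lists open problems, and the appendix evaluates two integrals.

## 2 Generalities

### 2.1 Conventions

The gauge group $G$ is compact and connected. The fermions are in an irreducible representation $R$, with $\operatorname{tr}_R[t^at^b]=\delta^{ab}$. Inside a string of gamma matrices, a vector $p$ stands for $p_\mu\gamma^\mu$. We write $\int_p=\int d^dp/(2\pi)^d$.

The fermion propagator is $-ip/p^2$ and the vertex is $-i\gamma^\mu t^a$. The gauge propagator, with fermion bubbles already summed, is [1]
$$\frac{g\,\delta^{ab}}{|p|^{d-2}}\Big(\delta_{\mu\nu}+\xi\frac{p_\mu p_\nu}{p^2}\Big),\qquad g=(4\pi)^{d/2}\,\Gamma(d/2)\,\bar g .$$
At the fixed point, gauge self-interactions arise only from fermion and ghost loops [10]. We regulate by replacing $|p|^{d-2}$ with $|p|^{d-2+\eta}$.

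### 2.2 Regularity in $d$

With stable traces, each diagram is a combination of massless Feynman integrals with coefficients polynomial in $d$, times a power of $g$. Such integrals are meromorphic in $(d,\eta)$. Their poles lie where the ultraviolet or infrared power counting of a subgraph gives a logarithm [12]. We locate these poles for $\operatorname{Re}d>2$ and small $\eta$, in the vertex function of $B_n$.

There are no infrared poles. A soft region is suppressed by the total dimension of the soft fields that attach it to the rest of the diagram. A zero-momentum insertion of $B_n$ lowers this power by one. The power stays positive, since the insertion must be attached through a pair of fermion or ghost lines, or through at least two gauge lines.

Consider a subgraph with $E_a$ gauge legs, $E_\psi$ fermion legs, $L$ internal gauge lines and $b\in\{0,1\}$ insertions. Its ultraviolet degree is
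$$\omega=d-E_a-\tfrac{d-1}{2}E_\psi-b-L\eta .\tag{2.1}$$
Ghost legs count as fermion legs, because each external antighost factors out a momentum. A pole requires $\omega=j$ for an integer $j\ge0$, and its residue has degree $j$ in the external momenta. There are three cases.

- If $E_\psi\ge4$, then $\operatorname{Re}\omega<0$ and there is no pole.
- If $E_\psi=2$, then $\omega=1-E_a-b-L\eta$. The poles lie at $\eta=0$ and are removed by the usual counterterms. For $b=1$, covariance makes the counterterm a multiple of $B_n$.
- If $E_\psi=0$ and $b=1$, then $n$ must be odd, or else the loop carrying the insertion has an odd trace. For either value of $b$, $O(d)$ covariance then requires $E_a+j+b$ to be even. The poles lie at even values of $d-L\eta$.

Thus each coefficient in the $1/N$ expansion of $\widehat\Delta_n$ or $\widehat\Delta_n^{\rm adj}$ is single-valued and holomorphic for $\operatorname{Re}d>2$, away from the even integers. In perturbation theory the branches of [1] are separate functions, with no branch points joining them. Moreover, renormalization of $B_n$ commutes with setting $d$ to an odd integer.

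### 2.3 Odd dimensions

In $d=2k+1$ we have $\gamma^1\cdots\gamma^d=\pm i^k$. Every antisymmetrized product of even rank is therefore the Levi-Civita symbol contracted with a product of odd rank. In particular,
$$\bar\psi\psi=\pm\frac{i^{-k}}{d!}\,\epsilon^{\mu_1\cdots\mu_d}\,\bar\psi\gamma_{\mu_1\cdots\mu_d}\psi .\tag{2.2}$$

Take any regularized correlator of products of bilinears and gauge fields. Rewrite each bilinear with odd rank and keep the $\epsilon$'s outside, as in Larin's treatment of $\gamma^5$ [13]. Around a fermion loop, propagators alternate with vertices or insertions, and each of these now carries an odd number of gammas. Every trace is therefore even.

Even traces are fixed by the Clifford relation and cyclicity, so they equal their stable values. The true correlator is thus a stable correlator contracted with $\epsilon$'s, diagram by diagram. With section 2.2, this gives $\Delta(\bar\psi\psi)=\widehat\Delta_{2k+1}$ at $d=2k+1$, to all orders.

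Now consider the vertex functions of the stable $B_0$ and of the true adjoint mass. In both, diagrams with the insertion on a closed loop vanish: by the odd trace in the first case, and by the flavor trace in the second. The remaining diagrams coincide. Applying (2.2) to the adjoint mass gives $\widehat\Delta_0=\widehat\Delta^{\rm adj}_{2k+1}$ at $d=2k+1$. This proves (1.2).

### 2.4 Charge conjugation and free fermions

Reverse the orientation of a loop with $m$ gauge vertices and $r$ insertions of $B_{2k+1}$. The propagators give $(-1)^{m+r}$ and each insertion gives $(-1)^k$. An even trace is invariant under reversal. The net effect is to send $t^a\to-(t^a)^T$ and to multiply by $(-1)^{r(k+1)}$.

If $k$ is even and $R$ is self-conjugate, the two orientations of a loop with one insertion cancel. Hence $\delta_k=0$ to all orders.

This also settles the free-fermion examples of [1]. By section 2.3, the five-point function of $\bar\psi\psi$ in $d=3$ is five $\epsilon$'s contracted with the stable five-point function of $B_3$, which is analytic in $d$. The seven-point function in $d=5$, suggested there as the next discontinuity, vanishes because $r(k+1)=21$ is odd.

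## 3 The jump in QED and QCD

Fix $n=2k+1$ and a real $d$ with $2k<d<2k+2$. At zero insertion momentum, the amputated vertex function of a bilinear of dimension $\Delta$ scales as $p^{\Delta-2\Delta_\psi}$. The ratio of the singlet and adjoint vertex functions therefore scales as $p^{\delta_k}$. They differ by the diagrams in which the insertion sits on a closed loop.

### 3.1 Which diagrams contribute

Shrink each fermion loop, each ghost loop and the open fermion line to a point. This leaves a graph whose edges are gauge lines. Let $u$ be the loop carrying the insertion, and $v$ the open line. Each edge costs $1/N$ and each fermion loop gives $N$. A graph with $\ell$ independent cycles and $V_{\rm gh}$ ghost loops is thus of order $N^{-\ell-V_{\rm gh}}$.

Suppose that cutting $m$ edges separates $u$ from $v$. The piece containing $u$ is an $O(d)$-covariant tensor with $m$ gauge indices and $m-1$ independent momenta. Each of its $n$ antisymmetric indices must be paired with a different gauge index or carried by a different momentum. The piece vanishes unless $2m-1\ge n$, that is, unless $m\ge k+1$.

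By Menger's theorem, a non-vanishing graph then contains $k+1$ edge-disjoint paths from $u$ to $v$. Their union has at least $k$ independent cycles, so $\delta_k=O(N^{-k})$.

At order $N^{-k}$ there can be no ghost loops and no further cycles. The paths then share no intermediate vertex, and the rest of the graph consists of trees. A tree ends on a tadpole, which vanishes. Any intermediate vertex is then a two-point bubble, which is already included in the propagator. Only one graph remains: $k+1$ gauge lines running directly from the loop to the open line.

These diagrams have no subdivergences. The closed loop has no pole, by section 2.2. Every other proper subgraph with a loop has either at least four fermion legs, or two fermion legs together with the insertion and a gauge leg. Such subgraphs converge by (2.1). We may therefore set the external momentum to zero and read off the coefficient of $\log\Lambda$, which we denote by $\operatorname{Res}$.

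### 3.2 The gamma algebra

Let $q_1,\dots,q_k$ be the momenta along the open line, with $q_0=q_{k+1}=0$. The gauge lines carry $p_i=q_i-q_{i-1}$, and they meet the loop in an order $\sigma\in S_{k+1}$. Define
$$r_0=0,\qquad r_j=p_{\sigma(1)}+\dots+p_{\sigma(j)},\qquad D_j=(l-r_j)^2,$$
$$C_\sigma=\frac{1}{\dim R}\operatorname{tr}_R[t^{a_1}\cdots t^{a_{k+1}}]\;\operatorname{tr}_R[t^{a_{\sigma(1)}}\cdots t^{a_{\sigma(k+1)}}].$$
The $4k+4$ factors of $-i$ multiply to one, and the loop gives a minus sign. For an inserted $n$-form $X$, the diagrams sum to
$$-g^{k+1}\int_{q}\frac{\gamma^{\mu_1}q_1\gamma^{\mu_2}\cdots q_k\gamma^{\mu_{k+1}}}{\prod_jq_j^2\,\prod_i|p_i|^{d-2}}\sum_{\sigma}C_\sigma\int_l\frac{\operatorname{tr}[\,l\,X\,l\,\gamma_{\mu_{\sigma(1)}}(l-r_1)\cdots(l-r_k)\gamma_{\mu_{\sigma(k+1)}}]}{D_0^2D_1\cdots D_k}.\tag{3.1}$$
By covariance this equals $\lambda X\log(\Lambda/p)$ for some number $\lambda$, and $\delta_k=-\lambda$.

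The algebra is polynomial in $d$, so we may do it in a large integer dimension, identifying gamma strings with forms. We extract $\lambda$ by tracing (3.1) over the $\binom dn$-dimensional space of $n$-forms. This removes the open string and replaces $X$ by the top-degree part of that string,
$$W=\pm E\wedge Q,\qquad E=e_{\mu_1}\wedge\dots\wedge e_{\mu_{k+1}},\qquad Q=q_1\wedge\dots\wedge q_k .$$
The $\xi$ term of a gauge propagator would replace some $e_{\mu_i}$ by $p_i$. Since $p_i\wedge Q=0$, the result is gauge independent.

For a form of odd degree, $lWl=l^2W-2\,\iota_l(l\wedge W)$, which is again an $n$-form. Only the top-degree part of the rest of the trace can therefore contribute. With the same sign $\pm$ as above, this part is $\pm(-1)^kE\wedge Q'$, where
$$Q'=\operatorname{sgn}(\sigma)\,(r_1-l)\wedge\dots\wedge(r_k-l).$$
For $n$-forms, $\operatorname{tr}[XY]=(-1)^kN\langle X,Y\rangle$. The trace thus becomes
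$$N\Big[l^2\langle E\wedge Q,E\wedge Q'\rangle-2\langle l\wedge E\wedge Q,\,l\wedge E\wedge Q'\rangle\Big].\tag{3.2}$$

Since $r_1\wedge\dots\wedge r_k=\operatorname{sgn}(\sigma)Q$, we have $l\wedge Q'=l\wedge Q$ and $\langle Q,Q'\rangle=|Q|^2\beta_0$. Here $\beta_0,\dots,\beta_k$ are the barycentric coordinates of the projection of $l$ onto the span of the $q_j$, relative to the points $r_0,\dots,r_k$. We call the orthogonal component $l_\perp$, so that $|l\wedge Q|^2=l_\perp^2|Q|^2$.

For $s$-forms, $\sum_\mu\langle e_\mu\wedge X,e_\mu\wedge Y\rangle=(d-s)\langle X,Y\rangle$. Summing (3.2) over the $\mu_i$ gives
$$N|Q|^2\,(d-k)(d-k-1)\cdots(d-2k)\Big[D_0\beta_0-2\,\frac{d-2k-1}{d-k}\,l_\perp^2\Big].\tag{3.3}$$

Next we add the $k+1$ cyclic rotations of $\sigma$, which have the same color factor. After a shift of $l$, a rotation replaces $(D_0,\beta_0)$ by $(D_j,\beta_j)$ in (3.3), and the squared propagator $D_0^2$ by $D_j^2$. We now use $\sum_j\beta_j=1$, together with integration by parts in the $d-k$ directions of $l_\perp$:
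$$\int_l\frac{1}{D_0\cdots D_k}\sum_j\frac{2\,l_\perp^2}{D_j}=(d-k)\,I_\sigma,\qquad I_\sigma:=\int_l\frac1{D_0\cdots D_k}.\tag{3.4}$$
The bracket in (3.3) integrates to $[1-(d-2k-1)]I_\sigma$. Dividing by $\binom dn$, we arrive at
$$\boxed{\ \delta_k(d)=Ng^{k+1}\,\frac{(2k+1)!\,(2k+2-d)}{d(d-1)\cdots(d-k+1)}\sum_{\sigma}C_\sigma P_\sigma+O(N^{-k-1})\ }\tag{3.5}$$
The sum now runs over the $k!$ cyclic orderings, and
$$P_\sigma=\operatorname{Res}\int_{q_1\cdots q_k}\frac{|q_1\wedge\dots\wedge q_k|^2}{q_1^2\cdots q_k^2}\;\frac{I_\sigma}{\prod_{i=1}^{k+1}|p_i|^{d-2}} .\tag{3.6}$$

### 3.3 Convergence and sign

The integral (3.6) is scale invariant. Its residue is the integral over the shell $1\le\rho\le e$, where $\rho=\max_i|p_i|$. For non-integer $d$ it is an integral over Gram matrices, whose weight is positive for $d>k-1$.

In Feynman parameters,
$$I_\sigma=\frac{\Gamma(k+1-\frac d2)}{(4\pi)^{d/2}}\int_{\sum x_i=1}d^kx\,\Big(\sum_{i<j}x_ix_j(r_i-r_j)^2\Big)^{\frac d2-k-1}.\tag{3.7}$$
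This is positive, and the exponent lies between $-1$ and $0$. One of the terms in the sum is $x_ix_j\rho^2$. Dropping all the others shows that $I_\sigma$ is bounded on the shell.

The first factor in (3.6) is at most $1$, by Hadamard's inequality. It remains to integrate $\prod_i|p_i|^{2-d}$. Divide the shell according to which $|p_i|$ is largest. That factor is at most $1$, and the other $k$ momenta are independent integration variables. Their integral is bounded by $\big(\int_{|p|<e}|p|^{2-d}\big)^k$, which is finite. Hence
$$0<P_\sigma<\infty .$$

By (1.1), $g$ is non-zero in our range of $d$ and has sign $(-1)^{k+1}$. So does $g^{k+1}$. Only the color factors remain.

- In QED, $C_\sigma=1$.
- For fundamentals of $U(N_c)$, $t^a\otimes t^a$ is the permutation operator. Each $C_\sigma$ is then a power of $N_c$, and so is positive.
- For fundamentals of $SU(N_c)$, one subtracts $1/N_c$ from the permutation operator, which removes a gluon line. Two traces joined by $s\geq1$ gluon lines form at most $s$ index loops. The highest power in $\sum_\sigma C_\sigma P_\sigma$ is therefore $N_c^k$. It comes only from the planar ordering and has a positive coefficient.

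Setting $d=2k+1$ and using (1.2) proves (1.3). For $SU(N_c)$ the sum is a non-zero Laurent polynomial in $N_c$, so it also vanishes for at most finitely many $N_c$.

### 3.4 Counting branches

We now work in a theory that satisfies (1.3). The order-$1/N$ kernel of [1] gives
$$\widehat\Delta^{\rm adj}_n=d-1-\frac2d\big[(d-2n)^2-(d-2)^2\big]\,\bar g\,\frac{\dim G}{\dim R}+O(N^{-2}).\tag{3.8}$$
At this order the singlet differs from the adjoint only for $n=3$. Its coefficient of $\bar g\dim G/\dim R$ is then $-8(d-4)(d+1)/d(d-2)$.

At $d=2k+1\ge5$, the true coefficient is that of $n=0$, namely $-8(d-1)/d$. The $n=3$ coefficient never equals this, and (3.8) equals it only for $n=0$ and $n=d$. The case $n=0$ is excluded by (1.3). At $d=3$ the true coefficient is positive, whereas (3.8) gives a non-positive one for every $n$. So each odd $d\geq3$ is described by exactly one branch, $n=d$.

Nor can the jumps be removed by a well-behaved additive correction. At order $N^{-k}$ the discrepancy with $\widehat\Delta_0$ is non-zero at $d=2k+1$ and vanishes at all larger integers. By Carlson's theorem, no function holomorphic in $\operatorname{Re}d\ge3$ and of exponential type less than $\pi$ interpolates such a sequence.

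## 4 Closed forms

We define $\mathcal C_k=\frac1{k!}\sum_\sigma C_\sigma$. This is the squared norm of the symmetrized trace of $k+1$ generators, divided by $\dim R$. In particular $\mathcal C_1=\dim G/\dim R$. For fundamentals of $SU(N_c)$, $\mathcal C_2=(N_c^2-1)(N_c^2-4)/2N_c^2$.

### 4.1 Two gauge lines

For $k=1$ we have $I=\kappa_d(1,1)|q|^{d-4}$, with $\kappa_d$ given in (A.4), and $Ng\,\kappa_d(1,1)=2(d-1)/(d-2)$. Equation (3.5) becomes
$$\delta_1=\frac{24(d-1)(4-d)}{d(d-2)}\,\mathcal C_1\,\bar g .$$
Adding this to (3.8) reproduces $\widehat\Delta_3$ of [1]. In QED$_3$ it equals $64/\pi^2N_f$, in agreement with [2].

### 4.2 Three gauge lines

For $k=2$ both orderings give the same triangle integral. We show in appendix A.1 that
$$P=-\frac{4\,\Gamma(2-\frac d2)}{(4\pi)^{3d/2}\,\Gamma(d-1)}\,\Theta(d).\tag{4.1}$$
Hence $Ng^3P=-2(d-1)\Theta\,\bar g^2$. Inserting this in (3.5) gives (1.4) for $4<d<6$, and section 2.2 extends it to other $d$.

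There is an independent check near four dimensions. For QED in $d=4-2\epsilon$ we have $\bar g\simeq3\epsilon/N$ and $\Theta\simeq-(3\zeta(3)+\frac12)\epsilon$, so
$$\delta_2\simeq1080\,\big(1+6\zeta(3)\big)\,\epsilon^3/N^2 .$$
The singlet term for $n=5$ in [7] is $(480\zeta(3)+80)N_fa^3$, where $a=e^2/16\pi^2$ and $N=4N_f$. In that normalization the scaling dimension contains twice the anomalous dimension. At the fixed point $a=3\epsilon/N$, the two results agree exactly.

### 4.3 Five dimensions

In $d=5$ we have $\bar g=-32/9\pi^2N_f$ and $\Theta=(112-9\pi^2)/18$. The jump is
$$\delta_2(5)=-\frac{16384\,(112-9\pi^2)}{243\,\pi^4N_f^2}\;\mathcal C_2\approx-\frac{16.04}{N_f^2}\,\mathcal C_2 .\tag{4.2}$$
It is non-zero at this order exactly when $R$ has a non-zero cubic invariant. This includes fundamentals of $SU(N_c)$ for every $N_c\ge3$.

In our notation, with $h=d/2$, the QED result of [6] reads
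$$\widehat\Delta_0=d-1-\frac{8(d-1)}{d}\bar g-\frac{96(d-1)}{d^2}\Big[h(h-1)\big(\psi'(h-1)-\psi'(1)\big)-\frac h{h-1}+\frac1h+\frac{4h}3-2\Big]\bar g^2+\cdots$$
At $d=5$ its second-order term is $32768(896-75\pi^2)/10125\pi^4N_f^2\approx5.18/N_f^2$. Adding (4.2) gives (1.5), whose second-order term is about $-10.86/N_f^2$. The stable continuation of $\bar\psi\psi$ thus has the wrong sign at this order.

### 4.4 Near even dimensions

As $d\to2k+2$, equation (3.7) gives $(2k+2-d)I_\sigma\to2/[(4\pi)^{k+1}k!]$ for every ordering. The bounds of section 3.3 allow us to take this limit under the integral. The remaining integral is evaluated in appendix A.2. For all $k$, the order-$N^{-k}$ term behaves as
$$\delta_k\simeq\frac{2^{2-k}\,k^{k+1}\,(2k+1)!}{(k+1)\,(k!)^3}\;\mathcal C_k\,N\bar g^{\,k+1}.\tag{4.3}$$
So for any gauge theory with $\mathcal C_k\ne0$, this term is not identically zero in $d$.

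For $k=2$, equation (4.3) gives $150(d-6)\,\mathcal C_2\,\bar g^2$. The same value follows from (1.4) with $\Theta(6)=15/8$, which is a second check of (4.1).

## 5 Conclusions and future directions

In QED and $U(N_c)$ QCD, every odd dimension $d\geq3$ requires its own branch of $\Delta(\bar\psi\psi)$. That branch separates from the naive one at order $N_f^{-(d-1)/2}$, through the exchange of $(d+1)/2$ gauge bosons. Whether it separates in other theories depends on the representation.

Three questions remain open. First, for $k\ge3$ and a general representation, the $C_\sigma$ can have both signs. Equation (3.5) still holds, but we have not excluded an accidental zero exactly at $d=2k+1$. Second, a scalar Yukawa vertex has even rank, so section 2.3 does not apply to the Gross-Neveu-Yukawa model considered in [1]. Third, the power $N_f^{-(d-1)/2}$ suggests that the jumps might be values of a single term that is non-analytic in $1/N_f$. Testing this would require a canonical continuation of $c_k$ in $k$, which we do not have.

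## A Useful integrals

### A.1 The triangle

Let $4<d<6$ and $h=d/2$. The momenta form a triangle with sides $a=|p_1|$, $b=|p_3|$ and $c=|p_2|$. Let $\theta_1,\theta_2,\theta_3$ be the opposite angles and $\varrho$ the circumradius. The area is $|Q|/2$, and
$$P=\operatorname{Res}\int_{q_1q_2}\frac{|Q|^2\,I}{a^db^dc^{d-2}} .$$

We use the geometric reading of Feynman parameters [14]. Measure $y=\sum_i x_ir_i$ from the circumcenter. The quadratic form in (3.7) is then $\varrho^2-y^2$, so
$$I=\frac{\Gamma(3-h)}{(4\pi)^h|Q|}\int_\triangle d^2y\,(\varrho^2-y^2)^{h-3}.$$
The triangle is the disc minus three disjoint segments. The whole disc contributes $\pi\varrho^{d-4}/(h-2)$ to the $y$ integral.

In suitable axes, the segment beyond the side opposite $\theta_i$ is $y_1>\varrho\cos\theta_i$. Integrate over $y_2$ and set $y_1=\varrho\cos t$. The segment then contributes a fraction $\langle\mathbf 1_{t<\theta_i}\rangle$ of the disc, where $\langle\cdot\rangle$ is the average over $0<t<\pi$ with weight $\sin^{d-4}t$. Thus
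$$I=-\frac{\pi\,\Gamma(2-h)}{(4\pi)^h}\,\frac{\varrho^{d-4}}{|Q|}\,\Big\langle1-\sum_i\mathbf 1_{t<\theta_i}\Big\rangle .\tag{A.1}$$

The measure is
$$\int_{q_1q_2}=\frac{2^d}{\pi(4\pi)^d\,\Gamma(d-1)}\int abc\,|Q|^{d-3}\,da\,db\,dc .$$
Now substitute $a=2\varrho\sin\theta_1$, and likewise for $b$ and $c$. Then $abc=2\varrho|Q|$ and $da\,db\,dc=2|Q|\,d\varrho\,d\theta_1d\theta_2$. All powers of $|Q|$ cancel, and the coefficient of $d\varrho/\varrho$ is
$$P=-\frac{16\,\Gamma(2-h)}{(4\pi)^{3h}\,\Gamma(d-1)}\,\langle w\rangle,\qquad w=\int_{\theta_1+\theta_2+\theta_3=\pi}d\theta_1d\theta_2\,\sin^2\theta_3\,\Big(1-\sum_i\mathbf 1_{t<\theta_i}\Big).\tag{A.2}$$

With $s=\pi-t$,
$$w=\frac{\pi^2}4-\int_0^su\sin^2u\,du-2\int_0^s(s-u)\sin^2u\,du=\frac14\big(\pi^2-3s^2+s\sin2s+\sin^2s\big).$$
Integration by parts gives
$$\langle\sin^2s\rangle=\frac{d-3}{d-2},\qquad\langle s\sin2s\rangle=-\frac{2(d-3)}{(d-2)^2}.$$
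The last average follows from the classical formula
$$\big\langle e^{iz(s-\pi/2)}\big\rangle=\frac{\Gamma(h-1)^2}{\Gamma(h-1+\frac z2)\,\Gamma(h-1-\frac z2)},\tag{A.3}$$
which gives $\langle s^2\rangle=\frac{\pi^2}4+\frac12\psi'(h-1)$. Altogether $\langle w\rangle=\Theta(d)/4$, which proves (4.1).

### A.2 The chain

We use the one-loop formula $\int_q|q|^{-2a}|q-p|^{-2b}=\kappa_d(a,b)\,|p|^{d-2a-2b}$, where
$$\kappa_d(a,b)=\frac{\Gamma(a+b-\frac d2)\,\Gamma(\frac d2-a)\,\Gamma(\frac d2-b)}{(4\pi)^{d/2}\,\Gamma(d-a-b)\,\Gamma(a)\,\Gamma(b)} .\tag{A.4}$$

Let $X_k$ be (3.6) at $d=2k+2$, with $I_\sigma$ replaced by $1$. We integrate over $q_1,\dots,q_{k-1}$ in turn. At step $j$ the integrand depends on $q_j$ through
$$q_{j\perp}^2\,|q_j|^{-2(k+2-j)}\,|q_j-q_{j+1}|^{-2k}.$$
Here $q_{j\perp}$ is orthogonal to $q_{j+1},\dots,q_k$, so it has $k+2+j$ components. The factor $q_{j\perp}^2$ is equivalent to raising the dimension by two and multiplying by $2\pi(k+2+j)$.

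The step therefore yields $|q_{j+1}|^{-2(k-j)}$. Together with $1/q_{j+1}^2$, this is the power required at the next step. Its coefficient is
$$2\pi(k+2+j)\,\kappa_{d+2}(k+2-j,k)=\frac{k+2+j}{2(4\pi)^{k+1}(k-1)!\;j(j+1)(k-j)(k+1-j)} .$$
The last integral is $\operatorname{Res}\int_q|q|^{-d}=2/[(4\pi)^{k+1}k!]$. Multiplying these factors,
$$X_k=\frac{2^{2-k}\,(2k+1)!}{(4\pi)^{k(k+1)}\,(k+2)!\,[(k-1)!]^{k+1}\,(k!)^3} .$$
Inserting this in (3.5) gives (4.3).
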